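\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\;\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A hard Lefschetz theorem for K\"ahler manifolds\\ with weakly pseudoconvex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a K\"ahler manifold of complex dimension $m$ with a smooth plurisubharmonic exhaustion, such as the interior of a compact manifold with weakly pseudoconvex boundary.
We prove that $\omega^{m-r}:H^r(X)\to H^{2m-r}(X)$ is onto for $r\le3$.
Thus the surjective half of the hard Lefschetz theorem holds in every degree when $m\le4$.
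It also holds in every degree, for all $m$, when the boundary is disconnected.
No strict convexity and no holomorphic functions are required.
The same argument extends the hard Lefschetz theorem for a semipositive line bundle on a compact K\"ahler manifold from $\Omega^m$ to $\Omega^{m-1}$, and to all bidegrees when $m\le4$.
The proofs use a heat flow which commutes with the Lefschetz operator when the K\"ahler form moves in the direction of the Levi form.
\end{abstract}

\section{Introduction}

Two classical theorems govern the cohomology of a K\"ahler manifold $(X^m,\omega)$ above the middle degree.
If $X$ is compact, multiplication by $\omega^{m-r}$ carries $H^r(X)$ onto $H^{2m-r}(X)$.
If $X$ is Stein, $H^{2m-r}(X)=0$ for $r<m$ \cite{AF}.
Weakly pseudoconvex manifolds include both classes, and one may ask whether the Lefschetz map is onto for all of them.

Weber \cite{W} showed that a K\"ahler manifold $K$ with $l$ compact weakly pseudoconvex boundary components has $b_1(K)\ge l-1$.
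When $K$ is compact the boundary components span a subspace of dimension $l-1$ in $H_{2m-1}(K)$, so this bound can be read as the case $r=1$ of the question.
We answer the question for $r=2$ and $r=3$, which settles it in complex dimensions three and four.

As in \cite{W}, a boundary is called weakly pseudoconvex if it has a plurisubharmonic defining function, which we take to be smooth.
De Rham groups have real coefficients, and $d^c=i(\bar\partial-\partial)$, so that $dd^c=2i\partial\bar\partial$.
Our standing hypothesis is:
\begin{itemize}
\item[$(*)$] $(X,\omega)$ is a K\"ahler manifold of complex dimension $m$, and $\rho:X\to\RR$ is a smooth function with $dd^c\rho\ge0$ whose sublevel sets $\{\rho\le c\}$ are compact.
\end{itemize}
The interior of a compact K\"ahler manifold with weakly pseudoconvex boundary satisfies $(*)$.
Indeed, if $f\le0$ is the defining function, take for $\rho$ a convex nondecreasing function of $-\log(-f)$ that is unbounded and is constant outside a collar.

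Fix $c\in\RR$, and on $U=\{\rho<c\}$ put
\begin{equation}\label{EqnRay}
\varphi=\frac1{c-\rho},\qquad \theta=dd^c\varphi,\qquad \omega_t=\omega+t\theta\quad(t\ge1).
\end{equation}
Let $\|v\|_t^2=\int_U|v|^2_t\,e^{\varphi}dV_t$ be the weighted norm of the metric $\omega_t$.
Let $\delta_t$ be the formal adjoint of $d$ for this norm, and let $\Delta_t=d\delta_t+\delta_td$.
The Laplacian $\Delta_t$ does not commute with $\omega_t\wedge$, but the motion of the metric exactly makes up the difference.

\begin{proposition}[cf. Proposition \ref{PropFlow}]\label{PropIntro}
The operator $\partial_t+\Delta_t$ commutes with $d$ and with $\omega_t\wedge$.
Every compactly supported smooth form $v_1$ on $U$ is the value at $t=1$ of a solution of $(\partial_t+\Delta_t)v=0$ with
$\int_1^\infty\|dv\|_t^2\,dt\le\|v_1\|_1^2$.
\end{proposition}

Our main result follows from this.

\begin{theorem}[proved in Section \ref{SecLef}]\label{ThmMain}
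Assume $(X,\omega)$ satisfies $(*)$, and let $0\le r\le m$.
Suppose that $r\le3$, or else that $d\rho\wedge d^c\rho\wedge dd^c\rho\equiv0$.
Then
\[
\omega^{m-r}:H^r_c(X)\to H^{2m-r}_c(X)\quad\text{is injective,}
\]
and
\[
\omega^{m-r}:H^r(X)\to H^{2m-r}(X)\quad\text{is surjective.}
\]
In particular, if $m\le4$ both statements hold for every $r\le m$.
\end{theorem}

The second alternative says that the regular level sets of $\rho$ are Levi-flat.
A semipositive line bundle can take the place of the weight $e^\varphi$.
Write $H^{p,q}(X,E)=H^q(X,\Omega^p\otimes E)$.

\begin{theorem}[proved in Section \ref{SecLef}]\label{ThmBundle}
Let $(X^m,\omega)$ be a compact K\"ahler manifold, and let $E$ be a holomorphic line bundle with a smooth metric of semipositive curvature.
Let $p+q\le m$, and suppose that $\min(p,q)\le1$, or else that $c_1(E)^2=0$ in $H^4(X,\RR)$.
Then
\[
\omega^{m-p-q}:H^{q,p}(X,E)\to H^{m-p,m-q}(X,E)
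\]
is surjective.
If $m\le4$, this holds whenever $p+q\le m$.
\end{theorem}

We expect both theorems to hold without the restrictions on degree, but we do not prove this.
The first case left open in Theorem \ref{ThmMain} is $m=5$, $r=4$.

The idea of the proof is quickly explained.
Suppose $\alpha$ is a closed $r$-form with $\omega^{m-r}\wedge\alpha=d\eta$, where $\alpha$ and $\eta$ have compact support.
Let both forms evolve by the flow.
The relation $\omega_t^{m-r}\wedge\alpha=d\eta$ persists, so the energy estimate for $\eta$ gives $\int_1^\infty\|\alpha\|_t^2\,dt<\infty$.
On the other hand the flow preserves the periods of $\alpha$, and a nonzero period forces $\|\alpha\|_t^2\ge\mathrm{const}\cdot t^{-\lfloor r/2\rfloor}$.
For $r\le3$ these two facts are incompatible.
For $r=2$ and $3$ the contradiction comes from the logarithmic divergence of $\int^\infty dt/t$.

Here are some consequences.

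\begin{corollary}\label{CorBoundary}
Let $K^m$ be a compact connected K\"ahler manifold with weakly pseudoconvex boundary, and let $1\le r\le m$.
Suppose that $r\le3$, or else that $\partial K$ is disconnected.
Then:
\begin{itemize}
\item[(a)] $b_{2m-r}(K)\le b_r(K)$.
\item[(b)] A class $x\in H^{r-1}(\partial K)$ extends to $K$ if and only if $\omega^{m-r}x$ does.
In particular, if $\omega^{m-r}$ is exact on $\partial K$, then every class in $H^{r-1}(\partial K)$ extends to $K$.
\end{itemize}
\end{corollary}
\Pf If $\partial K$ is disconnected, Proposition 1.1 of \cite{W} provides a pluriharmonic function $h$ equal to $1$ on one boundary component and to $0$ on the others.
Then $\rho=-\log h-\log(1-h)$ is a plurisubharmonic exhaustion of the interior with $d\rho\wedge d^c\rho\wedge dd^c\rho=0$.
So Theorem \ref{ThmMain} applies to the interior of $K$ in either case, and (a) follows.

A class on $\partial K$ extends exactly when it is killed by the connecting map $H^{*}(\partial K)\to H^{*+1}(K,\partial K)$.
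This map commutes with multiplication by $\omega$, and $\omega^{m-r}$ is injective on $H^r(K,\partial K)=H^r_c(\mathrm{int}\,K)$.
This gives (b).
\qed

For example, suppose $[\omega]$ vanishes on $\partial K$.
Then $H^1(K)\to H^1(\partial K)$ is onto if $m\ge3$, and $H^2(K)\to H^2(\partial K)$ is onto if $m\ge4$, just as for Stein domains.

Theorem 1.3 of \cite{W} says that a compact weakly pseudoconvex boundary component $M$ has a pluriharmonic defining function, and has $b_1(M)\ge1$, as soon as there is a second boundary component or a non-parabolic end.
The bound on $b_1$ is the first of a chain of inequalities.

\begin{corollary}
Let $M$ be a compact boundary component of a K\"ahler manifold of complex dimension $m$.
If $M$ has a pluriharmonic defining function, then
\[
1\le b_1(M)\le b_2(M)\le\dots\le b_{m-1}(M).
\]
\end{corollary}
\Pf Let $h\le0$ be the defining function.
A thin collar $\{-\epsilon<h<0\}$ is homotopy equivalent to $M$.
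It satisfies the second alternative of Theorem \ref{ThmMain}, with $\rho=-\log(-h)-\log(h+\epsilon)$.
Hence $b_r(M)\ge b_{2m-r}(M)$ for $1\le r\le m$, and $b_{2m-r}(M)=b_{r-1}(M)$ by Poincar\'e duality.
\qed

\begin{corollary}
If $(X,\omega)$ satisfies $(*)$ and $m\le4$, then every de Rham class of $X$ contains a symplectically harmonic form, that is, a form $\gamma$ with $d\gamma=d\Lambda\gamma=0$, where $\Lambda$ is contraction with $\omega$.
\end{corollary}
\Pf On any symplectic manifold, compact or not, this property is equivalent to the surjectivity of $\omega^{m-r}:H^r\to H^{2m-r}$ for all $r\le m$ \cite{Ma,Y}.
\qed

{\bf Remark.} The case $r=1$ of Theorem \ref{ThmMain} belongs to the theory of pluriharmonic functions on K\"ahler manifolds with several ends \cite{NR,W}.
For $r\ge2$, the earlier results we know of need more than $(*)$.
The Hodge and Lefschetz theory of Ohsawa \cite{O} and Ohsawa--Takegoshi \cite{OT} reaches degree $2m-r$ when $dd^c\rho$ has at least $r+1$ positive eigenvalues outside a compact set.
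If $X$ is projective over a Stein space and $[\omega]$ is the class of a relatively ample bundle, surjectivity in all degrees can be deduced from Saito's decomposition and relative hard Lefschetz theorems \cite{Sa}, together with Artin vanishing.
Neither approach covers a general manifold satisfying $(*)$.
The Levi form may degenerate anywhere, and Grauert's examples show that all holomorphic functions may be constant (see \cite{Si}).

{\bf Remark.} The case $p=0$ of Theorem \ref{ThmBundle} is the hard Lefschetz theorem for $\Omega^m\otimes E$ due to Enoki, Mourougane and Takegoshi.
See \cite{T}, which also treats weakly pseudoconvex manifolds, and \cite{DPS} for the history and an extension to singular metrics.
Those proofs rest on the fact that the Bochner--Kodaira curvature term of a semipositive bundle has a sign on forms of type $(m,q)$.
On forms of type $(m-1,q)$ it is indefinite in general.
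To our knowledge the case $\min(p,q)=1$ is new for semipositive bundles that are not semiample.

{\bf Remark.} Several of our ingredients are classical.
The heat equation was brought into Hodge theory by Milgram and Rosenbloom \cite{MR}, and $\Delta_t$ is conjugate to a Witten Laplacian \cite{Wi}.
The cutoff arguments are Gaffney's \cite{G}.
Heat equations for forms under a moving K\"ahler metric are familiar from the K\"ahler--Ricci flow \cite{NT}.
Our contribution is to couple the heat flow to the ray (\ref{EqnRay}), and to compare the resulting energy estimate with the growth of the metric.

{\bf Organization.} Section \ref{SecFlow} constructs the flow and proves Proposition \ref{PropIntro}.
It ends with an example showing where the method stops.
Section \ref{SecLef} proves Theorems \ref{ThmMain} and \ref{ThmBundle}.

\section{Heat flow along a ray of K\"ahler metrics}\label{SecFlow}

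We treat two settings at once.
In each there is a manifold $U$, a closed $(1,1)$-form $\theta\ge0$, and the K\"ahler forms $\omega_t=\omega+t\theta$ for $t\ge1$.
There are also two first-order operators $d$ and $D$, which do not depend on $t$.
\begin{itemize}
\item[(A)] $X$ satisfies $(*)$, and $U,\varphi,\theta$ and $\|\cdot\|_t$ are as in the introduction.
The operator $d$ is the exterior derivative, and $Dv=e^{-\varphi}d^c(e^\varphi v)$.
\item[(B)] $U=X$ is compact and $\theta=i\Theta(E)\ge0$ is the curvature form of $E$.
Forms take values in $E^{-1}$, and $\|\cdot\|_t$ is the $L^2$ norm of $\omega_t$ and the metric of $E^{-1}$.
If $\nabla'+\bar\partial$ is the Chern connection of $E^{-1}$, we write $d=\bar\partial$ and $D=-i\nabla'$.
\end{itemize}
At time $t$, let $L=\omega_t\wedge$ and let $\Lambda$ be its adjoint.
Let $\delta$ and $D^*$ be the formal adjoints of $d$ and $D$ for $\|\cdot\|_t$, and put
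\[
\Delta=d\delta+\delta d,\qquad B=[\theta\wedge,\Lambda].
\]
We drop the subscript $t$ when no confusion can result.

\begin{lemma}\label{LemId}
In both settings,
\begin{equation}\label{EqnId}
dD+Dd=\theta\wedge,\qquad [L,\Delta]=\theta\wedge,\qquad \Delta+B=DD^*+D^*D.
\end{equation}
\end{lemma}
\Pf In (A) we have $D=d^c+d^c\varphi\wedge$, so $dD+Dd=dd^c\varphi\wedge$.
In (B), $dD+Dd=-i\Theta(E^{-1})\wedge=\theta\wedge$.

The K\"ahler identities of $\omega_t$ take the form
\begin{equation}\label{EqnKahler}
[L,\delta]=D,\qquad[\Lambda,D]=\delta,\qquad[\Lambda,d]=-D^*.
\end{equation}
In (B) these are the usual identities for a Hermitian holomorphic bundle \cite[VII.1]{De}.
In (A), mark unweighted adjoints by $\dagger$, so that $\delta=e^{-\varphi}d^\dagger e^\varphi$ and $D^*=(d^c)^\dagger$.
Since $e^{\pm\varphi}$ commute with $L$ and $\Lambda$, (\ref{EqnKahler}) follows from $[L,d^\dagger]=d^c$, $[\Lambda,d^c]=d^\dagger$ and $[\Lambda,d]=-(d^c)^\dagger$.

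As $L$ commutes with $d$, we get $[L,\Delta]=dD+Dd=\theta\wedge$.
Finally,
\[
-B=[\Lambda,dD+Dd]=-D^*D+d\delta+\delta d-DD^*.
\]
\qed

The operator $B$ also measures how norms change with $t$.
At a given point and time, choose a coframe in which
\[
\omega_t=i\sum dz_j\wedge d\bar z_j,\qquad\theta=i\sum\mu_j\,dz_j\wedge d\bar z_j .
\]
Since $0\le t\theta\le\omega_t$, we have
\begin{equation}\label{EqnMu}
0\le\mu_j\le1/t.
\end{equation}
The form $dz_I\wedge d\bar z_J$ is an eigenvector of $B$, with eigenvalue
\begin{equation}\label{EqnEig}
\sum_{j\in I\cap J}\mu_j-\sum_{j\notin I\cup J}\mu_j .
\end{equation}
In particular $|B|\le m$.

\begin{lemma}\label{LemVar}
If $v$ does not depend on $t$, then $\partial_t\big(|v|_t^2\,dV_t\big)=-(Bv,v)_t\,dV_t$ at every point.
\end{lemma}
\Pf Replacing $t$ by $t+s$ keeps the forms $dz_I\wedge d\bar z_J$ orthogonal.
It divides $|dz_j|^2$ by $1+s\mu_j$, and multiplies $dV$ by $\prod_j(1+s\mu_j)$.
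Therefore $|dz_I\wedge d\bar z_J|^2dV$ is multiplied by
\[
\prod_{j\notin I\cup J}(1+s\mu_j)\prod_{j\in I\cap J}(1+s\mu_j)^{-1}.
\]
Differentiate at $s=0$ and compare with (\ref{EqnEig}).
\qed

We shall need cutoff functions.
In (A),
\begin{equation}\label{EqnTheta}
\theta=\varphi^2dd^c\rho+2\varphi^3d\rho\wedge d^c\rho\;\ge\;8\,d\sqrt\varphi\wedge d^c\sqrt\varphi .
\end{equation}
So $|d\sqrt\varphi|_t$ is bounded independently of $t\ge1$, and $\sqrt\varphi$ is an exhaustion of $U$.
Composing $\sqrt\varphi/j$ with a fixed cutoff on $\RR$ gives compactly supported smooth functions $0\le\zeta_j\le1$ such that
\begin{equation}\label{EqnCut}
|d\zeta_j|_t\le C/j\quad(t\ge1),
\end{equation}
and such that $\zeta_j=1$ on any given compact set for large $j$.
In (B) we take $\zeta_j=1$.

By a {\it solution} we mean a form $v$ on $U$, depending on $t$ and smooth on $U\times[1,\infty)$, such that
\[
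(\partial_t+\Delta)v=0\qquad\text{and}\qquad\int_1^T\|v\|^2dt<\infty\ \text{ for every finite }T.
\]

\begin{lemma}\label{LemUnique}
A solution with $v(1)=0$ vanishes identically.
\end{lemma}
\Pf Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\mathrm{Re}\,\langle\Delta v,\zeta_j^2v\rangle
&\ge\|\zeta_jdv\|^2+\|\zeta_j\delta v\|^2-\frac Cj\|v\|\big(\|\zeta_jdv\|+\|\zeta_j\delta v\|\big)\\
&\ge-\frac{C'}{j^2}\|v\|^2 .
\end{align*}
By Lemma \ref{LemVar},
\[
\frac d{dt}\|\zeta_jv\|^2=-\langle B\zeta_jv,\zeta_jv\rangle-2\,\mathrm{Re}\,\langle\Delta v,\zeta_j^2v\rangle\le m\|\zeta_jv\|^2+\frac{2C'}{j^2}\|v\|^2 .
\]
Hence $\|\zeta_jv(T)\|^2\le2C'j^{-2}e^{mT}\int_1^T\|v\|^2dt$.
Let $j\to\infty$.
\qed

\begin{proposition}\label{PropFlow}
The operator $\partial_t+\Delta$ commutes with $d$ and with $L$.
Every compactly supported smooth form $v_1$ is the initial value of a unique solution $v$, and
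\begin{equation}\label{EqnEnergy}
\|v(T)\|^2+\int_1^T\big(\|dv\|^2+\|\delta v\|^2\big)\,dt\le\|v_1\|_1^2\qquad(T\ge1).
\end{equation}
The forms $dv$ and $L^kv$ $(k\ge0)$ are solutions as well.
\end{proposition}
\Pf The operator $d$ does not depend on $t$ and commutes with $\Delta$.
We have $[\partial_t,L]=\theta\wedge$, while $[\Delta,L]=-\theta\wedge$ by Lemma \ref{LemId}.
This proves the first assertion.

Exhaust $U$ by smoothly bounded relatively compact open sets $U_j$ containing the support of $v_1$; in (B) take $U_j=X$.
The operator $\Delta$ has coefficients smooth in space and time, and its principal symbol is scalar and positive.
By standard linear parabolic theory there is a smooth $v_j$ on $\overline U_j\times[1,\infty)$ with
\[
(\partial_t+\Delta)v_j=0,\qquad v_j(1)=v_1,
\]
all of whose components vanish on $\partial U_j$.
The compatibility conditions hold because $v_1$ vanishes near $\partial U_j$.
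Integration by parts against $v_j$ produces no boundary terms.
So Lemma \ref{LemVar} and the last identity of (\ref{EqnId}) give
\begin{align*}
\frac d{dt}\|v_j\|^2&=-\langle Bv_j,v_j\rangle-2\langle\Delta v_j,v_j\rangle\\
&=-\langle\Delta v_j,v_j\rangle-\langle(\Delta+B)v_j,v_j\rangle\\
&=-\|dv_j\|^2-\|\delta v_j\|^2-\|Dv_j\|^2-\|D^*v_j\|^2,
\end{align*}
with norms taken over $U_j$.
Thus each $v_j$ satisfies (\ref{EqnEnergy}) on $U_j$.

The $v_j$ are locally bounded in $L^2$ and have the same smooth initial value.
By interior parabolic estimates, a subsequence converges smoothly on compact subsets of $U\times[1,\infty)$.
The limit $v$ satisfies the equation, and it satisfies (\ref{EqnEnergy}) by Fatou's lemma.
So $v$ is a solution, and it is unique by Lemma \ref{LemUnique}.

The forms $dv$ and $L^kv$ satisfy the equation by the first assertion.
They are square integrable on bounded time intervals, by (\ref{EqnEnergy}) and because the pointwise norm of $L$ depends only on $m$.
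\qed

Norms decay under this flow even for forms with nonzero periods, and an example shows how fast.
Let $Y$ be a compact K\"ahler manifold of dimension $m-a$.
On $\CC^a\times Y$ use the weight $\varphi=|z|^2$, with $\theta=dd^c\varphi$ and $\omega=\theta+\omega_Y$.
The form $\alpha=e^{-\varphi}\theta^a$, of degree $r=2a$, is closed.
It also has $\delta\alpha=0$ for all $t$, since $\theta^a$ is parallel.
So $\alpha$ is stationary under the flow, and
\[
\int\alpha\wedge\omega_Y^{m-a}\ne0,\qquad\|\alpha\|_t^2=\mathrm{const}\cdot(1+t)^{-a}.
\]
Thus when $r\ge4$, finiteness of $\int_1^\infty\|\alpha\|^2dt$ no longer forces the periods to vanish.
The conclusion of Theorem \ref{ThmMain} is true on this manifold, so the example limits only the method.

\section{The Lefschetz map on weakly pseudoconvex K\"ahler manifolds}\label{SecLef}

Throughout this section $\alpha_1$ is a compactly supported smooth form on $U$ with $d\alpha_1=0$.
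Its degree is $r=m-k\le m$, and in (B) it has type $(p,q)$ with $p+q=r$.
Let $\alpha$ be the solution with initial value $\alpha_1$.
Then $d\alpha$ is a solution with initial value zero, so $d\alpha=0$ for all $t$ by Lemma \ref{LemUnique}.

\begin{lemma}\label{LemUpper}
If $\omega^k\wedge\alpha_1$ is $d$ of a compactly supported smooth form on $U$, then $\int_1^\infty\|\alpha\|^2dt<\infty$.
\end{lemma}
\Pf If $\beta$ is closed and compactly supported, then $\theta\wedge\beta=d(D\beta)$ by (\ref{EqnId}).
Expanding $(\omega+\theta)^k$, we find that $\omega_1^k\wedge\alpha_1=d\eta_1$ for some compactly supported $\eta_1$.
Let $\eta$ be the solution with initial value $\eta_1$.
By Proposition \ref{PropFlow}, $L^k\alpha-d\eta$ is a solution, and it vanishes at $t=1$.
Hence
\[
L^k\alpha=d\eta\qquad\text{for all }t\ge1 .
\]

On forms of degree $m-k$ we have $|L^k\alpha|\ge|\alpha|$ pointwise.
Indeed, $L^k$ preserves the orthogonality of the Lefschetz decomposition, and it multiplies the norm of a summand $L^j\beta$, with $\beta$ primitive, by $(k+j)!/j!$.
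Applying (\ref{EqnEnergy}) to $\eta$ gives
\[
\int_1^\infty\|\alpha\|^2dt\le\int_1^\infty\|d\eta\|^2dt\le\|\eta_1\|_1^2 .
\]
\qed

For the bound in the other direction, let $\gamma$ be a smooth form on all of $X$, of degree $2m-r$.
In (A) we assume $\gamma$ is closed.
In (B) we assume it is $E$-valued, $\bar\partial$-closed and of type $(m-p,m-q)$.
Set
\[
a=\lfloor r/2\rfloor\ \text{ in (A)},\qquad a=\min(p,q)\ \text{ in (B)},
\]
except that in either setting we take $a=1$ if $\theta\wedge\theta\equiv0$.

\begin{lemma}\label{LemLower}
There is a constant $C$ such that, for all $t\ge1$,
\[
\Big|\int_U\alpha_1\wedge\gamma\Big|^2\le C\,t^a\,\|\alpha(t)\|^2 .
\]
\end{lemma}
\Pf Let $G(t)=\int_U|\gamma|_t^2e^{-\varphi}dV_t$ in (A), and $G(t)=\int_X|\gamma|_t^2dV_t$ in (B).

First, $G(1)$ is finite.
This is clear in (B).
In (A) the closure of $U$ is compact, so $|\gamma|_1\le|\gamma|_\omega$ is bounded on $U$.
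By (\ref{EqnTheta}) we have $dV_1\le C(1+\varphi)^{3m}dV_\omega$, and $(1+\varphi)^{3m}e^{-\varphi}$ is bounded.

Next we bound the growth of $G$.
Consider a component $dz_I\wedge d\bar z_J$ of $\gamma$, in the coframe used for (\ref{EqnEig}).
The complements of $I$ and $J$ satisfy $|I^c|+|J^c|=r$, and in (B) they have $p$ and $q$ elements.
So at most $\lfloor r/2\rfloor$ indices lie outside $I\cup J$ in (A), and at most $\min(p,q)$ in (B).
If $\theta\wedge\theta\equiv0$, at most one $\mu_j$ is nonzero.
In every case (\ref{EqnMu}) and (\ref{EqnEig}) give
\[
-(B\gamma,\gamma)\le\frac at\,|\gamma|^2 .
\]
Lemma \ref{LemVar} is pointwise and applies equally to $E$-valued forms.
It yields $|\gamma|_t^2dV_t\le t^a|\gamma|_1^2dV_1$, and therefore
\begin{equation}\label{EqnGrowth}
G(t)\le t^aG(1).
\end{equation}

By the Cauchy--Schwarz inequality, $\int_U\alpha(t)\wedge\gamma$ converges absolutely and is bounded by $\|\alpha(t)\|\,G(t)^{1/2}$.
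It remains to show that this integral does not depend on $t$.
Since $d\alpha=0$, we have $\partial_t\alpha=-d\delta\alpha$.
As $\gamma$ is closed, Stokes' theorem gives
\[
\frac d{dt}\int_U\zeta_j\,\alpha\wedge\gamma=\int_Ud\zeta_j\wedge\delta\alpha\wedge\gamma .
\]
By (\ref{EqnCut}) the right side is at most $Cj^{-1}\|\delta\alpha\|\,G(t)^{1/2}$ in absolute value.
By (\ref{EqnEnergy}) and (\ref{EqnGrowth}), its integral over $[1,T]$ tends to zero as $j\to\infty$.
So $\int_U\alpha(T)\wedge\gamma=\int_U\alpha_1\wedge\gamma$, and the lemma follows from (\ref{EqnGrowth}).
\qed

\begin{proposition}\label{PropPeriods}
If $\omega^k\wedge\alpha_1$ is $d$ of a compactly supported smooth form on $U$, and $a\le1$, then $\int_U\alpha_1\wedge\gamma=0$.
\end{proposition}
\Pf Lemmas \ref{LemLower} and \ref{LemUpper} give
\[
\Big|\int_U\alpha_1\wedge\gamma\Big|^2\int_1^\infty\frac{dt}{t^a}\;\le\;C\int_1^\infty\|\alpha\|^2dt\;<\;\infty ,
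\]
and $\int_1^\infty t^{-a}dt$ diverges.
\qed

\noindent\underline{\sl Proof of Theorem \ref{ThmMain}}\;
Let $\alpha_1$ be a closed $r$-form with $\omega^{m-r}\wedge\alpha_1=d\eta_0$, where $\alpha_1$ and $\eta_0$ are compactly supported in $X$.
Choose $c$ so that $U=\{\rho<c\}$ contains both supports, and work in setting (A).

If $r\le3$, then $a\le1$.
Suppose instead that $d\rho\wedge d^c\rho\wedge dd^c\rho\equiv0$.
Where $d\rho\ne0$, the semipositive form $dd^c\rho$ vanishes on $\ker\partial\rho$, and so is a multiple of $d\rho\wedge d^c\rho$.
Hence $\theta\wedge\theta=0$ there, by (\ref{EqnTheta}).
On the interior of $\{d\rho=0\}$ we have $\theta=0$.
The union of these two sets is dense, so $\theta\wedge\theta\equiv0$ and $a=1$.

In either case Proposition \ref{PropPeriods} shows that $\int_X\alpha_1\wedge\gamma=0$ for every closed $(2m-r)$-form $\gamma$ on $X$.
Poincar\'e duality identifies $H^{2m-r}(X)$ with the dual space of $H^r_c(X)$, so $[\alpha_1]=0$ in $H^r_c(X)$.
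This proves injectivity.
Under the same duality, $\omega^{m-r}:H^r(X)\to H^{2m-r}(X)$ is the transpose of the map just shown to be injective.
It is therefore surjective.

If $m\le4$, then either $r\le3$, or $r=m$ and both maps are the identity.
\qed

\noindent\underline{\sl Proof of Theorem \ref{ThmBundle}}\;
Work in setting (B).
If $\min(p,q)\le1$, then $a\le1$.
If $c_1(E)^2=0$ and $m\ge2$, then $\int_X\theta^2\wedge\omega^{m-2}=0$.
Since $\theta\ge0$, this forces $\theta\wedge\theta\equiv0$, which is automatic when $m=1$.
So again $a=1$.

By Proposition \ref{PropPeriods}, every class in the kernel of
\[
\omega^{m-p-q}:H^{p,q}(X,E^{-1})\to H^{m-q,m-p}(X,E^{-1})
\]
pairs to zero with $H^{m-p,m-q}(X,E)$.
By Serre duality this map is injective.
Its transpose is the map in the theorem, which is therefore surjective.

If $m\le4$, then either $p+q\le3$, so that $\min(p,q)\le1$, or $p+q=m$ and the map is the identity.
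\qed

\end{document}
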